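\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of quadratic filling in horospheres\\ and in $\Q$-rank one lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Dru\c{t}u's theorem on filling loops outside disjoint horoballs in a product of symmetric spaces and Euclidean buildings. An ambient filling disk is pushed out of the horoballs in a single move. The bound obtained is quadratic for finite and for infinite families of horoballs.
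\end{abstract}

\section{Introduction}

This paper is about filling loops in a nonpositively curved space from which horoballs have been removed. The filling function $A_\delta(\ell)$ counts the triangles of perimeter at most $\delta$ that are needed to fill a loop of length at most $\ell$. Its growth type, the filling order, corresponds for groups to that of the Dehn function. Two classes of groups lead to this problem: solvable groups acting on a horosphere, and $\Q$-rank one lattices, which act cocompactly on the complement of infinitely many disjoint horoballs.

Let $X$ be a product of symmetric spaces and Euclidean buildings, as in Section~\ref{sb}. Remove from it disjoint open horoballs with a common slope, not parallel to a factor of rank one or two. The main theorem of Dru\c{t}u \cite[Theorem 4.1]{Dr2} assumes that $X$ has rank at least $3$ and that the remaining space $X_0$ is coarsely covered by maximal flats. It asserts that in $X_0$ one has $A_1(\ell)\leq \ell^{2+\varepsilon}$ for large $\ell$, and $A_1(\ell)\leq C\ell^2$ if the family of horoballs is finite. Her proof studies the traces of horoballs on the apartments of asymptotic cones.

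Later proofs go through the Lipschitz connectivity of horospheres, and they also treat higher dimensional spheres. Young \cite{Y1,Y2} dealt with discrete buildings and rational slopes, and Leuzinger and Young \cite{LY1} with symmetric spaces. A recent working paper of K\"ohl \cite[\S 6]{Ko} carries Young's construction, up to bounded errors, to the products associated with $S$-arithmetic groups. For lattices of higher $\Q$-rank see \cite{LY2,Ko}.

We prove Dru\c{t}u's theorem with the quadratic bound in all cases and without the assumption on flats (Theorem~\ref{main}). The two applications follow.

\begin{theorem}\label{T1}
Let $X$ have rank at least $3$, and let $\rho$ be a geodesic ray which is not parallel to a factor of rank one or two. Then the horosphere $H(\rho)$ has quadratic filling order, also for the Riemannian area when $X$ is a symmetric space. So does every Lie group acting on $H(\rho)$ isometrically and transitively with compact stabilizers, and every discrete group acting on it isometrically, properly and cocompactly.
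\end{theorem}

\begin{theorem}\label{T2}
An irreducible $\Q$-rank one lattice in a semisimple group of $\R$-rank at least $3$ has quadratic filling order.
\end{theorem}

Theorem~\ref{T1} is due to Dru\c{t}u. She proved Theorem~\ref{T2} with the exponent $2+\varepsilon$, and the exponent $2$ is due to Leuzinger and Young \cite{LY1}.

\medskip

Here is the plan. Section~\ref{prel} lists the standard facts that we use. Section~\ref{sh} concerns shadows, which are sets of directions at infinity along which one leaves a horoball quickly. Every shadow can be coned off inside a larger one (Proposition~\ref{apex}). This idea is Young's \cite{Y1}, and for symmetric spaces we give the argument of \cite{LY1}. For buildings, discrete or not, we ramify apartments as in \cite{Dr2,Y1}, keeping track of a single ball of bounded radius.

The main simplification is in Section~\ref{fill}. In \cite{Y1,LY1} a skeleton of the infinite simplex spanned by the horosphere is mapped to the boundary at infinity. It is brought back by the maps which send a base point and a direction to the point where the ray hits the horosphere, and these maps must be estimated in both variables. Extension theorems then give Lipschitz connectivity, and finally fillings in $X_0$. We need none of these steps. We start from a Lipschitz disk $u$ in $X$ and replace it by
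$$
z\longmapsto u(z)+K\,m(z)\,w(z).
$$
Here $m(z)$ is the depth of $u(z)$ in the horoball, $K$ is a constant, $w(z)$ is a vector in the cone over the Tits boundary, and ``$+$'' means travelling along a ray. The disk supplies its own base points, the depth serves as the cut-off, and the Lipschitz bound is the product rule. Overshooting the horosphere does no harm, since horoballs are convex. The field $w$ is defined on the vertices, edges and squares of a Whitney tiling, in the classical manner of \cite{JLS}.

The Appendix is needed only when the slope is parallel to a building factor, and only in order to obtain triangles of any prescribed size instead of some bounded size.

\medskip

{\it Notations}: $B(x,R)$ is an open ball. The letter $C$ denotes constants which depend only on $X$ and on the slope of the horoballs, and which may change from line to line.

\section{Preliminaries}\label{prel}

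\subsection{Filling area}

Subsets $Y\subset X$ carry the induced metric, as in \cite[\S 4.5]{Dr2}. A {\it $\delta$-filling} of a Lipschitz loop in $Y$ is a triangulation of the disk, with a map of its vertices to $Y$ that agrees with the loop on the boundary, in which every triangle has perimeter at most $\delta$. An interior edge is measured by the distance between the images of its ends, and a boundary edge by the length of the corresponding arc. We write $A_\delta(\ell)$ for the least number of triangles which suffices for every loop of length at most $\ell$. In \cite{Dr2} the map is also required to be injective; in our spaces this is achieved by moving the vertices slightly.

\subsection{Symmetric spaces and Euclidean buildings}\label{sb}

Throughout, $X$ is the product of a symmetric space of noncompact type and a Euclidean building, either of which may be a point. Its rank is $r$. Buildings are those of \cite{KL}, so they need not be discrete or locally compact. They are assumed to be thick, with cocompact affine Weyl group. We use this in the following form.

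\begin{itemize}
\item[(T)] There is $D$ such that, in any apartment $F$, any hyperplane parallel to a wall is within $D$ of a parallel hyperplane which bounds three half-apartments. Two of these form $F$, and any two form an apartment.
\end{itemize}

This assumption is implicit in \cite{Dr2}, whose proof relies on the thickness of the asymptotic cones of $X$. It cannot be omitted (Remark~\ref{cone}). For the following facts see \cite[\S\S 3--4]{KL} and \cite[II.3, II.9, II.10]{BH}.

\begin{itemize}
\item[(F1)] The boundary $\partial X$, with the Tits angle $\angle$, is a spherical building of dimension $r-1$. Its apartments are the boundaries of the maximal flats. The {\it slope} map from $\partial X$ to the model chamber $\Delta_{mod}$ is $1$-Lipschitz, and isometric on chambers. Opposite chambers $\fa,\fb$ lie in the boundary of a unique maximal flat $F(\fa,\fb)$. Every point lies in a maximal flat with a prescribed chamber at infinity. The chambers of an irreducible factor have diameter $<\pi/2$.

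\item[(F2)] In a spherical building, if a panel $\sigma$ is opposite to a panel of a chamber $\fa$, then all the chambers containing $\sigma$ but one are opposite to $\fa$. An apartment contains every minimal gallery between two of its chambers.

\item[(F3)] The Euclidean cone $V$ over $(\partial X,\angle)$ is CAT(0), and the cone over an apartment is a flat in $V$. We identify $\partial X$ with the unit sphere of $V$. For $x\in X$ and $v=t\eta\in V$, let $x+v$ be the point at distance $t=|v|$ from $x$ on the ray $[x,\eta)$. Asymptotic rays do not diverge and comparison angles are at most Tits angles, so
\begin{equation}\label{exp}
d(x+v,x'+v')\leq d(x,x')+d_V(v,v').
\end{equation}

\item[(F4)] If $X$ is a building, the space of directions $\Sigma_xX$ is a spherical building. The natural map $\partial X\to\Sigma_xX$, $\eta\mapsto\eta_x$, preserves slopes. If $x\in F$, it maps $\partial F$ isomorphically onto an apartment.
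\end{itemize}

We write $\hat\sigma$ for the barycenter of a face $\sigma$ of $\partial X$. In a building, (F4) shows that the angles $\angle_x(\hat\sigma,\hat\tau)$ take only finitely many values. We say that $\sigma$ and $\tau$ are {\it opposite at $x$} if this angle is $\pi$, that is, if $\sigma_x$ and $\tau_x$ are opposite. Two chambers $\fa,\fb$ are opposite at $x$ if and only if they are opposite and $x\in F(\fa,\fb)$, because this flat is the union of the lines from $\hat\fa$ to $\hat\fb$.

\subsection{Horoballs and horospheres}\label{hor}

Let $\rho$ be a ray with endpoint $\xi$. The ray, or its slope, is {\it parallel to a factor} if $\xi$ lies in the boundary of that factor. The Busemann function $f$ of $\rho$ is convex and $1$-Lipschitz, and its derivative at $x$ along $[x,\eta)$ is $-\cos\angle_x(\xi,\eta)$. In particular it is affine on every flat which has $\xi$ at infinity. We set $Hbo(\rho)=\{f<0\}$ and $H(\rho)=\{f=0\}$. By (F1), each $x$ is at distance $|f(x)|$ from a point of $H(\rho)$. The nearest point projection $P$ onto the convex set $\{f\leq0\}$ is $1$-Lipschitz, and it maps $\{f\geq0\}$ to $H(\rho)$.

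\section{Shadows at infinity}\label{sh}

In this section $r\geq2$ and $\rho$ is not parallel to any proper factor. Fix a chamber $\fc$ containing $\xi$.

\subsection{Leaving a horoball}

For $p\in X$ and $s\geq0$, the {\it shadow} $S(p,s)\subset\partial X$ is the union of the closed chambers $\fe$ opposite to $\fc$ such that $d(p,F(\fc,\fe))\leq s$. We shall constantly use that
$$
S(p,0)\neq\emptyset\qquad\mbox{and}\qquad S(p,s)\subset S(p',s+d(p,p')).
$$

\begin{lemma}\label{out}
There is $\epsilon>0$, depending only on $X$ and the slope of $\rho$, such that
$$
f(p+t\eta)\geq f(p)+\epsilon t-2s\qquad\mbox{for all }\eta\in S(p,s),\ t\geq0.
$$
\end{lemma}

\begin{proof}
The chamber $\fc$ is a join of chambers of diameter $<\pi/2$, and $\xi$ has a nonzero component in each of them. Hence $\epsilon=\min_{\zeta\in\fc}\cos\angle(\xi,\zeta)$ is positive. Let $\eta\in\fe\subset S(p,s)$, and take $p'\in F(\fc,\fe)$ within $s$ of $p$. In this flat $\eta$ is antipodal to a point of $\fc$, so $f(p'+t\eta)\geq f(p')+\epsilon t$. Now apply \eqref{exp}.
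\end{proof}

\begin{proposition}\label{apex}
For every $p\in X$ and $s\geq1$ there is a chamber $\fd$ such that each chamber $\fe\subset S(p,s)$ is opposite to $\fd$ and satisfies $\partial F(\fd,\fe)\subset S(p,Cs)$.
\end{proposition}

The statement involves only chambers, opposition and flats, and these decompose along a product. So we may prove it separately for a symmetric space and for a building, each of any rank.

\subsection{Proof of Proposition \ref{apex}: symmetric spaces}

Let $G$ be the identity component of the isometry group. It is transitive on pairs $(p,\fc)$, so we may regard this pair as fixed. Let $MAN$ be the stabilizer of $\fc$, with $Ap=F(\fc,\fe_0)$. The map $n\mapsto n\fe_0$ is a diffeomorphism from $N$ onto the set of chambers opposite to $\fc$, which is open and dense in the manifold of chambers, and $F(\fc,n\fe_0)=nAp$ \cite[VI, IX]{He}.

Finitely many dense open sets have a common point. So, given an apartment, some chamber is opposite to all of its chambers. Since $G$ is transitive on pairs of opposite chambers, there is an apartment $\partial F(\fd_0,\fe_0)$ all of whose chambers are opposite to $\fc$. By continuity, there is $R$ such that $g\,\partial F(\fd_0,\fe_0)\subset S(p,R)$ for all $g$ near $1$. The map $g\mapsto(g\fd_0,g\fe_0)$ is open. Hence there is a neighborhood $O$ of $1$ in $N$ such that, for $n\in O$, the chamber $n\fe_0$ is opposite to $\fd_0$ and
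$$
\partial F(\fd_0,n\fe_0)\subset S(p,R).
$$

Now let $n\fe_0\subset S(p,s)$, say $d(p,nap)\leq s$ with $a\in A$. The retraction of $X$ onto $Ap$ along the $N$-orbits is $1$-Lipschitz, so $d(p,ap)\leq s$ and $d(p,np)\leq2s$. Thus $\|{\rm Ad}\,n\|\leq e^{Cs}$. As ${\rm ad}(\log n)$ is a fixed polynomial in ${\rm Ad}\,n$, also $\|\log n\|\leq e^{Cs}$.

Define $a_t\in A$ by $a_tp=p+t\hat\fc$. Conjugation by $a_t^{-1}$ contracts the Lie algebra of $N$ exponentially in $t$. So there is $t\leq Cs$ such that $a_t^{-1}na_t\in O$ for all the above $n$. Put $\fd=a_t\fd_0$. Since $a_t$ fixes $\fc$ and $\fe_0$, the chamber $n\fe_0$ is opposite to $\fd$, and
$$
\partial F(\fd,n\fe_0)=a_t\,\partial F(\fd_0,a_t^{-1}na_t\fe_0)\subset S(a_tp,R)\subset S(p,R+t).\eqno\diamondsuit
$$

\subsection{Proof of Proposition \ref{apex}: Euclidean buildings}

In this subsection $X$ is a building.

\begin{lemma}\label{merge}
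There is $\kappa=\kappa(X)$ with the following property. If the barycenters of two faces $\sigma,\tau$ are the ends of a line passing within $s>0$ of $x$, then $\sigma$ and $\tau$ are opposite at $x+\kappa s\hat\sigma$.
\end{lemma}

\begin{proof}
Let $g(t)$ be the value at $x+t\hat\sigma$ of a Busemann function of $\hat\tau$. Comparison with the line gives $g(t)-g(0)\geq t-2s$. By convexity the right derivative of $g$ at $\kappa s$ is at least $1-2/\kappa$. This derivative is $-\cos\angle_{x+\kappa s\hat\sigma}(\hat\sigma,\hat\tau)$, which has finitely many possible values. So it equals $1$ if $\kappa$ is large.
\end{proof}

Let $F$ be an apartment through a point $q$. Call a chamber of $\partial F$ {\it $R$-good} if it is opposite to $\fc$ at some point of $F\cap B(q,R)$. Such a chamber lies in $S(q,R)$. Suppose that another apartment $F'$ contains $F\cap B(q,R)$. The isometry $F\to F'$ fixing this ball sends each chamber $\fb$ to a chamber $\fb'$ with $\fb'_y=\fb_y$ at all points $y$ of the ball. Therefore {\it it sends $R$-good chambers to $R$-good chambers}.

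\begin{lemma}\label{ball}
There is $R=R(X)$ such that, for every $q$ and every chamber $\fe\subset S(q,0)$, some apartment $F$ through $q$ has $\fe$ at infinity and has only $R$-good chambers.
\end{lemma}

\begin{proof}
Start with $F=F(\fc,\fe)$ and $R=1$; the chamber $\fe$ is good. It suffices to show that, as long as some chamber is not good, we can increase the number of good chambers by replacing $R$ with $R'=(2\kappa+2)(R+D)$ and possibly changing $F$, while keeping $q$ and $\fe$.

Let $\fb\subset\partial F$ be a chamber which is not $R$-good, at minimal gallery distance from $\fe$. Let $\fa$ precede it on a minimal gallery from $\fe$, and put $\sigma=\fa\cap\fb$. By (T) there is a branching hyperplane $M\subset F$ with $\sigma\subset\partial M$ and $R\leq d(q,M)\leq R+2D$, which has $q,\fa,\fe$ on one side and $\fb$ on the other. Replace the half of $F$ on the side of $\fb$ by a third half-apartment. The new apartment $F'$ contains $F\cap B(q,R)$ and has $\fe$ at infinity. Let $\fb'\subset\partial F'$ correspond to $\fb$.

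The chamber $\fa$ is $R$-good, so $F(\fc,\fa)$ meets $B(q,R)$. Hence some line through this ball joins $\hat\sigma$ to the barycenter of a panel $\tau$ of $\fc$. Apply Lemma~\ref{merge} to the point of $M$ nearest to $q$, with $s=2R+2D$. We obtain $z\in M\cap B(q,R')$ at which $\sigma$ and $\tau$ are opposite. The chambers $\fb_z$ and $\fb'_z$ contain $\sigma_z$. They are distinct, since the old half and the new half form an apartment. By (F2) one of them is opposite to $\fc_z$. So one of $F$, $F'$ has gained a good chamber, and neither has lost any.
\end{proof}

\begin{lemma}\label{sector}
For every $y\in X$ there is a chamber $\fd$ with $\fd_y=\fc_y$ such that $\partial F'\subset S(y,C)$ for every apartment $F'$ through $y$ with $\fd\subset\partial F'$.
\end{lemma}

\begin{proof}
Fix $T$ such that a Weyl sector contains the Euclidean ball of radius $R$ about the point at distance $T$ on its barycentric ray. Take a chamber $\fe\subset S(y,0)$ and put $q=y+T\hat\fc\in F(\fc,\fe)$. Let $F$ be given by Lemma~\ref{ball}, and let $\fd$ be opposite to $\fe$ in $\partial F$. Then $y=q+T\hat\fe$ lies in $F$, and $q=y+T\hat\fd$. Hence $\fd_y=\fc_y$. Any $F'$ as in the statement contains the sector from $y$ to $\fd$, so it contains $F\cap B(q,R)$. All its chambers are therefore $R$-good, and $\partial F'\subset S(q,R)\subset S(y,R+T)$.
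\end{proof}

To prove Proposition~\ref{apex}, take this chamber $\fd$ for $y=p+\kappa s\hat\fc$. By Lemma~\ref{merge} every chamber $\fe\subset S(p,s)$ is opposite to $\fc$ at $y$, hence opposite to $\fd$ at $y$. So $y\in F(\fd,\fe)$, and $\partial F(\fd,\fe)\subset S(y,C)\subset S(p,C+\kappa s)$.\hfill$\diamondsuit$

\subsection{Paths at infinity and nondistortion}

We return to a general $X$ of rank at least $2$.

\begin{lemma}\label{path}
Let $s\geq1$, or let $s>0$ and $X$ be a building. Any two points of $S(p,s)$ are joined in $S(p,C(s+1))$ by a path of length at most $C$ whose points $\eta$ satisfy
$$
f(p+t\eta)\geq f(p)-Cs\qquad\mbox{for all }t\geq0.
$$
\end{lemma}

\begin{proof}
If $s\geq1$, join both points to $\hat\fd$ in the apartments given by Proposition~\ref{apex}, and apply Lemma~\ref{out}. The case $s<1$ is proved in the Appendix.
\end{proof}

We recover the coarse nondistortion of horospheres \cite{Dr1}, which will serve only to pass from horospheres to groups.

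\begin{cor}\label{nd}
Any $x,x'\in H(\rho)$ are joined in $H(\rho)$ by a path of length at most $C(d(x,x')+1)$.
\end{cor}

\begin{proof}
Let $s=d(x,x')+1$. Join $\eta\in S(x,0)$ to $\eta'\in S(x',0)\subset S(x,s)$ by a path $\beta$ as above. By Lemma~\ref{out} there is $t\leq Cs$ such that $f\geq s$ on $x+t\beta$. Complete this path by the segments from $x$ to $x+t\eta$, from $x+t\eta'$ to $x'+t\eta'$, and from there to $x'$. The result lies in $\{f\geq0\}$ and has length at most $Cs$. Project it by $P$.
\end{proof}

\section{Filling outside a family of open horoballs}\label{fill}

We can now prove the main result. It contains both parts of \cite[Theorem 4.1]{Dr2}.

\begin{theorem}\label{main}
Let $X$ have rank at least $3$, and let
$$
X_0=X\setminus\bigsqcup_{\rho\in\mathcal R}Hbo(\rho),
$$
where the rays $\rho\in\mathcal R$ have a common slope $\theta$ which is not parallel to a factor of rank one or two. For every $\delta>0$ there is $C_\delta$, depending only on $X,\theta,\delta$, such that in $X_0$ and in each $H(\rho)$
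$$
A_\delta(\ell)\leq C_\delta\,\ell^2\qquad\mbox{for all }\ell\geq1.
$$
If $X$ is a symmetric space, then in each of these sets a constant speed loop of length $\ell\geq1$ extends to a $C\ell$-Lipschitz map of the unit disk.
\end{theorem}

It follows from a statement about one horoball.

\begin{theorem}\label{push}
Let $X$ and $\theta$ be as above, and let $\delta>0$. There is $L=L(X,\theta,\delta)\geq1$ with the following property. Let $f$ be the Busemann function of a ray of slope $\theta$, and let $u:\R^2\to X$ be $1$-Lipschitz with bounded image. Then there is an $L$-Lipschitz map
$$
u':\{f\circ u\leq0\}\longrightarrow\{-\delta\leq f\leq0\}
$$
which equals $u$ on $\{f\circ u=0\}$. If $X$ is a symmetric space, one may take $\delta=0$.
\end{theorem}

\subsection{Proof of Theorem \ref{push}}

Write $X=X'\times X''$, where $X'$ is the smallest factor to which $\theta$ is parallel. The function $f$ depends only on the first coordinate, and we leave the second coordinate of $u$ unchanged. So we may assume that $X=X'$. Then $r\geq3$ and Section~\ref{sh} applies.

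Let $h=1$ if $X$ has a symmetric factor. Otherwise $h\in(0,1]$ will be chosen at the end. The constants $C$ do not depend on $h$. Consider the bounded $1$-Lipschitz functions
$$
m=\max(0,-f\circ u),\qquad\lambda=\max(h,m).
$$

{\sc Step 1: the tiling.} Tile the plane by the maximal closed dyadic squares $Q$ such that $\diam Q\leq\min_Q\lambda$. The parent of $Q$ contains a point where $\lambda<2\diam Q$, so
\begin{equation}\label{wh}
\diam Q\leq\lambda\leq4\diam Q\qquad\mbox{on }Q.
\end{equation}
Thus the tiling is locally finite, and squares which meet differ in size by a factor of at most $4$. The corners of the tiling cut each $\partial Q$ into at most $16$ {\it edges}, each at least a quarter of a side long.

\medskip

{\sc Step 2: the field on the edges.} At each corner $z$ choose $w(z)\in S(u(z),0)$. If $[z,z']$ is an edge, then $w(z)$ and $w(z')$ lie in $S(u(z),\lambda(z))$. On this edge let $w$ run at constant speed along the path given by Lemma~\ref{path} with $s=\lambda(z)$. For every square $Q$, the loop $w(\partial Q)$ has length at most $C$, and $w$ is $C/\diam Q$-Lipschitz on $\partial Q$. Using \eqref{wh} and $f\circ u\geq-\lambda$, we get for all $z\in Q$, $\eta\in w(\partial Q)$ and $t\geq0$
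\begin{equation}\label{edge}
\eta\in S\big(u(z),C(\lambda(z)+1)\big),\qquad f(u(z)+t\eta)\geq-C\lambda(z).
\end{equation}

{\sc Step 3: the field on the squares.} We extend $w$ to a map $Q\to V$ by coning to a point $\zeta\in V$ with $|\zeta|\leq1$. That is, the segment from $z\in\partial Q$ to the center of $Q$ is mapped affinely onto $[w(z),\zeta]$. Since $V$ is CAT(0),
\begin{equation}\label{lip}
|w|\leq1,\qquad w\mbox{ is }C/\diam Q\mbox{-Lipschitz on }Q.
\end{equation}
There are two cases for the choice of $\zeta$.

(a) {\it The function $\lambda$ takes the value $h$ on $Q$.} Then $\lambda\leq2h$ on $Q$. Take $\zeta=0$. Each $w(z)$ is a multiple of a point of $w(\partial Q)$, so \eqref{edge} gives
\begin{equation}\label{shallow}
f(u(z)+tw(z))\geq-Ch\qquad(z\in Q,\ t\geq0).
\end{equation}

(b) {\it We have $\lambda=m>h$ on $Q$.} Apply Proposition~\ref{apex} to the shadow in \eqref{edge}, with $z$ the center of $Q$. It gives a chamber $\fd$. Each $\eta\in w(\partial Q)$ lies with $\fd$ in an apartment $\mathcal A_\eta$ which is contained in $S(u(z),C\lambda(z)/h)$ for all $z\in Q$.

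The slopes of the points of $w(\partial Q)$ form a curve of length at most $C$ in $\Delta_{mod}$. Its $\alpha$-neighborhood has volume $O(\alpha^{r-2})$. Since $r\geq3$, there are a constant $\alpha>0$, independent of $Q$, $u$ and $h$, and a slope at distance at least $\alpha$ from the curve. Let $\zeta$ be the point of $\fd$ whose antipodes have this slope. In the sphere $\mathcal A_\eta$ the point $\eta$ is at distance at least $\alpha$ from the antipode of $\zeta$. So the segment $[\eta,\zeta]$, which lies in the flat cone over $\mathcal A_\eta$, stays at distance at least $\sin(\alpha/2)$ from $0$. Lemma~\ref{out} now gives
\begin{equation}\label{deep}
f(u(z)+tw(z))\geq\epsilon t\sin(\alpha/2)-Cm(z)/h\qquad(z\in Q,\ t\geq0).
\end{equation}

{\sc Step 4: the push.} Let $K=C/(h\epsilon\sin(\alpha/2))$, with $C$ as in \eqref{deep}, and put
$$
u_1(z)=u(z)+K\,m(z)\,w(z).
$$
Then $u_1=u$ where $m=0$. By \eqref{shallow} and \eqref{deep}, $f\circ u_1\geq-Ch$ everywhere. For $z,z'$ in one square, \eqref{wh} and \eqref{lip} give
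$$
d_V\big(m(z)w(z),m(z')w(z')\big)\leq|m(z)-m(z')|+m(z)\,d_V(w(z),w(z'))\leq C|z-z'|.
$$
By \eqref{exp}, $u_1$ is $(1+CK)$-Lipschitz on each square, hence on the plane. The map $P\circ u_1$ has the same Lipschitz bound, takes values in $\{-Ch\leq f\leq0\}$, and equals $u$ where $f\circ u=0$.

If $X$ is a building, choose $h$ with $Ch\leq\delta$, and take $u'=P\circ u_1$.

Otherwise, identify the symmetric factor with the group $NA$ associated to $\fc$, with its left invariant metric. The component of $\xi$ in this factor is nonzero. So the right translations by a suitable one-parameter subgroup of $A$ define a flow $\phi_t$ on $X$, of constant speed, with $f\circ\phi_t=f+t$. The differential of a right translation is given by ${\rm Ad}$, so $\phi_t$ is $e^{C|t|}$-Lipschitz. Hence $\Phi(x)=\phi_{-f(x)}(x)$ is a Lipschitz retraction of $\{-C\leq f\leq0\}$ onto $\{f=0\}$. Take $u'=\Phi\circ P\circ u_1$.\hfill$\diamondsuit$

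\subsection{Proof of Theorem \ref{main}}

Parametrize a loop in $X_0$ of length at most $\ell$, at constant speed, by the boundary of a square $Q_0$ of side $C\ell$. Cone it off in $X$ to one of its points. For a suitable $C$ this gives a $1$-Lipschitz map $u:Q_0\to X$, which we extend to the plane by the nearest point projection onto $Q_0$.

The sets $U_\rho=u^{-1}(Hbo(\rho))$ are open, disjoint and contained in the interior of $Q_0$. On each of them replace $u$ by the map of Theorem~\ref{push}, with $\delta/12$ in place of $\delta$. The resulting map $\bar u$ is $L$-Lipschitz on each $\overline{U_\rho}$. It equals $u$ on the complement of $\bigcup U_\rho$, which contains every $\partial U_\rho$. Any segment splits into at most three pieces, each having both ends in one $\overline{U_\rho}$ or both ends in this complement. So $\bar u$ is $L$-Lipschitz, whatever the number of horoballs. (Such a gluing also appears in \cite{Y2}.)

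Cut $Q_0$ into at most $C(1+L\ell/\delta)^2$ triangles of diameter at most $\delta/(6L)$. If $\bar u$ sends a vertex into some $Hbo(\rho)$, move its image by at most $\delta/12$ to $H(\rho)$. This horosphere lies in $X_0$, since the open horoballs are disjoint. Every edge now has length at most $\delta/3$, so we have a $\delta$-filling in $X_0$.

For a loop in $H(\rho)$, use the family $\{\rho\}$. The cone $u$ lies in the convex set $\{f\leq0\}$, so all the vertices end up in $H(\rho)$. Finally, in a symmetric space use Theorem~\ref{push} with $\delta=0$; then $\bar u$ itself, rescaled, is the required disk.\hfill$\diamondsuit$

\subsection{Solvable groups and lattices}

A horosphere in $X$ contains a flat of dimension $r-1\geq2$, onto which $X$ has a $1$-Lipschitz retraction. So the filling order of $H(\rho)$ and of $X_0$ is at least quadratic. We use below the \v{S}varc--Milnor lemma \cite[I.8]{BH} and the quasi-isometry invariance of the filling order \cite{Al}.

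\begin{proof}[Proof of Theorem \ref{T1}]
The statement on $H(\rho)$ follows from Theorem~\ref{main}, since a $C\ell$-Lipschitz disk has area $O(\ell^2)$. By Corollary~\ref{nd}, applied in the factor $X'$, the induced metric and the length metric of $H(\rho)$ are quasi-isometric. The groups in the statement are therefore quasi-isometric to $H(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By reduction theory \cite{Ra,Pr}, the lattice acts properly and cocompactly on the complement $X_0$ of a family of disjoint open horoballs in the symmetric space. These have a common slope, which by irreducibility is not parallel to a proper factor \cite[Propositions 5.5 and 5.7]{Dr1}. The disks of Theorem~\ref{main} are also $C\ell$-Lipschitz for the length metric of $X_0$, and with this metric $X_0$ is quasi-isometric to the lattice.
\end{proof}

\begin{remark}\label{cone}
We indicate why a branching assumption such as (T) is necessary; this is not used elsewhere. Let $X$ be the Euclidean cone over a finite thick building of type $C_3$, whose apartments are subdivided octahedra. Let $\xi,\zeta$ be adjacent vertices of one octahedron, let $f$ be the Busemann function of $\xi$ vanishing at the apex, and let $X_0=\{f\geq10\}$. The equator of $\xi$ in an apartment is a wall, so $X_0$ is covered by maximal flats lying in $\{f\geq0\}$. Far out along the ray from the apex to $\zeta$, arbitrarily large balls of $X$ are balls in the product of a line with the cone over a generalized quadrangle, and $f$ vanishes on the axis. In these balls $X_0$ contains loops of a fixed length which wind around the axis. A $1$-filling of such a loop must leave the ball, so $A_1(\ell)=\infty$ for large $\ell$.
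\end{remark}

\section{Appendix}

We prove Lemma~\ref{path} for a building $X$ and $0<s<1$. We pass from one apartment to another by ramifying along a gallery, a device taken from \cite[\S 4.2]{Dr2}.

Let $y=p+\kappa s\hat\fc$, and let $\fd$ be given by Lemma~\ref{sector}. Let $\mathcal F$ be the set of apartments through $y$ which have $\fd$ at infinity. Their boundaries lie in $S(p,C)$. Call $\eta\in\partial X$ {\it rising} if $f(y+t\eta)\geq f(y)$ for all $t\geq0$. For such a point, $f(p+t\eta)\geq f(p)-2\kappa s$.

The two given points lie in chambers $\fe,\fe'\subset S(p,s)$. By Lemma~\ref{merge} these chambers lie in $S(y,0)$. So the two points are rising, by Lemma~\ref{out}, and $F(\fd,\fe)$ and $F(\fd,\fe')$ belong to $\mathcal F$. Let $k$ be the gallery distance between opposite chambers. The two claims below give a path of rising points of length at most $2\pi(k+1)$ in $S(p,C)$, which proves the lemma.

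\medskip

(1) {\it Let $F\in\mathcal F$. Of two antipodal points of $\partial F$, at least one is rising. Any two rising points of $\partial F$ are joined in $\partial F$ by a path of rising points of length at most $2\pi$.}

The points which are not rising are the directions from $y$ to the convex set $F\cap\{f<f(y)\}$, which does not contain $y$. So they form a convex subset of the sphere $\partial F$ with no antipodal pair. This subset contains $\hat\fd$, because $\hat\fd_y=\hat\fc_y$ and $\angle(\xi,\hat\fc)<\pi/2$. On each half great circle starting at $\hat\fd$ it is an initial arc. Thus every rising point is joined to the antipode of $\hat\fd$ by an arc of rising points.

\medskip

(2) {\it There are $F_0,\dots,F_k\in\mathcal F$, with $F_0=F(\fd,\fe)$ and $F_k=F(\fd,\fe')$, such that each $\partial F_i\cap\partial F_{i+1}$ contains two antipodal points.}

Take a minimal gallery $\fd=\fd_0,\dots,\fd_k=\fe'$. It lies in $\partial F(\fd,\fe')$, so its chambers have distinct images in $\Sigma_yX$. Suppose that $F_i\in\mathcal F$ has been found, with $\fd_i\subset\partial F_i$. Let $\sigma=\fd_i\cap\fd_{i+1}$, and let $\sigma'$ be the opposite panel of $\partial F_i$. Their common wall bounds a half $E$ of $\partial F_i$ containing $\fd_i$. This half also contains $\fd$, since $\fd_i$ is the chamber on $\sigma$ nearest to $\fd$. Let $\fb$ be the chamber of $E$ containing $\sigma'$.

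At $y$ the panels $\sigma,\sigma'$ are opposite, while $\fd_i$ and $\fb$ are not. By (F2), $\fd_{i+1}$ and $\fb$ are opposite at $y$. So $F_{i+1}=F(\fb,\fd_{i+1})$ contains $y$. Every wall of $\partial F_i$ except $\partial E$ separates $\fb$ from $\fd_i$. Hence each chamber of $E$ lies on a gallery of length $k-1$ from $\fb$ to $\fd_i$, and so on a minimal gallery from $\fb$ to $\fd_{i+1}$. By (F2), $E\subset\partial F_{i+1}$. Thus $F_{i+1}\in\mathcal F$, and $\partial F_i\cap\partial F_{i+1}$ contains $\hat\sigma$ and $\hat\sigma'$. Finally, $\partial F_k$ contains $\fd$ and $\fe'$, so $F_k=F(\fd,\fe')$.\hfill$\diamondsuit$

\end{document}
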